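# A short proof of the Freeman–Odell–Schlumprecht–Zsák theorem on upper tree estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freeman, Odell, Schlumprecht and Zsák proved that a Banach space with separable dual has subsequential $V$ upper tree estimates if and only if it is a subspace, or equivalently a quotient, of a space with a shrinking finite-dimensional decomposition satisfying the corresponding block estimates. We give a short direct proof. Both spaces are read off from one blocking of a Markushevich basis. The proof does not use Zippin's theorem, interpolation, dual tree estimates or a renorming by $V$. It also shows that $V$ need not be block stable or shrinking.

## 1. The theorem

A sequence $(x_i)$ is *$C$-dominated* by $(y_i)$ if $\|\sum\lambda_ix_i\|\le C\|\sum\lambda_iy_i\|$ for all finitely supported scalars $(\lambda_i)$.

Throughout, $V=(v_i)_{i\ge1}$ is a normalized 1-unconditional basic sequence, with coordinate functionals $V^*=(v_i^*)$. We assume that $V$ is *right dominant* with constant $R$: for strictly increasing sequences with $k_i\le n_i$ for all $i$, the sequence $(v_{k_i})$ is $R$-dominated by $(v_{n_i})$. We use freely that $\|\sum\lambda_iv_i\|$ is nondecreasing in each $|\lambda_i|$ and is at least $\max|\lambda_i|$.

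An *even tree* in $X$ is a family $(x_\alpha)$ indexed by the sequences $\alpha=(n_1<\dots<n_{2l})$ in $\mathbb N$, $l\ge1$. Its *nodes* are the sequences obtained by varying only the last index. The tree is *weakly null* if all its nodes are. The space $X$ has *subsequential $V$ upper tree estimates* if there is $C$ such that, for every normalized weakly null even tree in $X$, there are $n_1<n_2<\cdots$ for which the branch $(x_{(n_1,\dots,n_{2l})})_l$ is $C$-dominated by $(v_{n_{2l-1}})_l$.

A finite-dimensional decomposition (FDD) $(F_n)_{n\ge1}$ satisfies *subsequential $V$ upper block estimates* if there is $C$ such that every normalized block sequence $(z_i)$ is $C$-dominated by $(v_{\min\operatorname{supp}z_i})$. Lower block estimates are defined by reversing the domination.

A *quotient* is an image under a bounded linear surjection. An equivalent renorming of the domain turns any such surjection into a metric quotient map.

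**Theorem.** *Let $V$ be normalized, 1-unconditional and right dominant, and let $X^*$ be separable. The following are equivalent.*

1. *$X$ has subsequential $V$ upper tree estimates.*
2. *$X$ is a quotient of a space with separable dual and subsequential $V$ upper tree estimates.*
3. *$X$ is a quotient of a space with a shrinking FDD satisfying subsequential $V$ upper block estimates.*
4. *There is a $w^*$-$w^*$ continuous isomorphic embedding of $X^*$ into $Z^*$, where $Z$ has an FDD $(F_n)$ whose dual sequence $(F_n^*)$ is a boundedly complete FDD of $Z^*$ satisfying subsequential $V^*$ lower block estimates.*
5. *$X$ is isomorphic to a subspace of a space with a shrinking FDD satisfying subsequential $V$ upper block estimates.*

### Previous work

With the additional assumptions that $V$ is block stable and shrinking, this is the main result of Freeman, Odell, Schlumprecht and Zsák [FOSZ, Theorem 1.1]. They deduce from it their results on universal spaces and the Szlenk index.

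Their proof starts from the quotient theorem of Davis, Figiel, Johnson and Pełczyński [DFJP] and Zippin's embedding theorem [Z]. It dualizes the tree estimates and applies a game to approximate skipped blocks. It then uses a decomposition lemma from [OS], the Johnson–Zippin blocking lemma, and the renormings and embedding arguments of [OSZ]. Causey [C, Theorem 5.1] follows the same route and replaces block stability by the assumption that $V$ satisfies subsequential $V$ upper block estimates.

The closest method to ours is Schlumprecht's proof of Zippin's theorem [S]. It builds the superspace directly from a Markushevich basis and preserves the Szlenk index. Its main theorems do not treat general $V$-estimates or quotients.

### What is new

We block a Markushevich basis of $X$ so that two things hold (Lemma 1). Partial sums are uniformly bounded after a correction in their last block, and the upper estimate holds for vectors whose supports overlap in one block. These two facts give both hard implications.

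* The quotient comes from the space of series with terms in overlapping pairs of blocks (§3).
* The embedding is the diagonal map into an $\ell_\infty$-sum of quotients of $X$ (§4).

In both cases, blocks of the new space are represented by overlapping blocks of $X$, so they inherit the estimate. No renorming is needed to impose it, and block stability plays no role.

Sections 2–5 prove the Theorem for shrinking $V$, which contains the statements of [FOSZ] and [C]. Section 6 removes that assumption too. I know of no earlier statement in this generality.

Several ingredients are borrowed. The game is a simple form of those in [OS, OSZ], and spaces of series go back to Pełczyński [P]. Quotients by lacunary blocks of a Markushevich basis come from Johnson and Rosenthal [JR]. Lemma 2 is a variant of [S, Lemmas 3.1–3.2], which rest on an idea of Johnson [J]. The space in §4 is essentially Schlumprecht's, described through quotients instead of norming functionals. Our treatment needs only Lemma 1(a) in place of the four extension and norming conditions of [S, Lemma 2.2]. None of these earlier results is assumed.

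### Tools

Besides textbook functional analysis and the basic properties of FDDs, we use two classical facts.

* If $X$ is infinite-dimensional and $X^*$ is separable, there is a biorthogonal system $(e_j,e_j^*)_{j\ge1}$ whose two linear spans are norm dense in $X$ and $X^*$ [HMVZ, Lemma 1.21].
* Consider an infinite two-player game of perfect information in which every loss of the first player is decided after finitely many moves. Then one of the players has a winning strategy [GS].

For subspaces $(F_n)$ and an interval $I$ of integers, write $F_I=\sum_{n\in I}F_n$. Subsequential $V$ upper block estimates with constant $C$ are equivalent to

$$
\Big\|\sum_{i=0}^l z_i\Big\|\le C\Big\|\sum_{i=0}^l\|z_i\|\,v_{r_i}\Big\|
\qquad\text{whenever } r_0<\dots<r_{l+1},\quad z_i\in F_{[r_i,r_{i+1})}. \tag{U}
$$

Indeed, the summands of an FDD are nonzero, so an arbitrarily small perturbation makes $\min\operatorname{supp}z_i=r_i$. The same applies to lower estimates. This observation appears in [C].

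Our auxiliary decompositions are indexed by $n\ge0$ and may have zero summands. We say that such a decomposition has *upper $(u_n)$-estimates* if (U) holds for some $C$ with $u_{r_i}$ in place of $v_{r_i}$.

## 2. The blocking

In §§2–4, $X$ is infinite-dimensional, $X^*$ is separable, and $X$ satisfies (1) with constant $C$. Fix $(e_j,e_j^*)$ as above and let $X_0=\operatorname{span}\{e_j\}$. A bounded sequence on which each $e_j^*$ eventually vanishes is weakly null.

Given integers $1=m_0<m_1<\cdots$, put

$$
E_0=\{0\},\qquad E_n=\operatorname{span}\{e_j:m_{n-1}\le j<m_n\},\qquad
S_nx=\sum_{j<m_n}e_j^*(x)e_j,\qquad w_n=v_{m_n}.
$$

Thus $S_n$ is a projection onto $E_{[0,n]}$. The norms $\|S_n\|$ may be unbounded.

**Lemma 1.** *One can choose $(m_n)$ and a constant $K$ such that the following hold.*

(a) *For every $x\in X$ and $n\ge0$ there is $x^{(n)}\in S_nx+E_n$ with $\|x^{(n)}\|\le2\|x\|$.*

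(b) *If $0\le r_0<\dots<r_{l+1}$ and $x_i\in E_{[r_i,r_{i+1}]}$, then*
$$\Big\|\sum_{i=0}^lx_i\Big\|\le K\Big\|\sum_{i=0}^l\|x_i\|\,w_{r_i}\Big\|.$$

*Proof.* **A game.** In round $i\ge1$, the first player chooses an integer $k_i>k_{i-1}$, where $k_0=0$. The second player then chooses a unit vector $y_i\in\operatorname{span}\{e_j:j\ge k_i\}$. The first player wins if $(y_i)$ is $CR$-dominated by $(v_{k_i})$. Any loss of the first player is decided after finitely many rounds.

A strategy $\phi$ for the second player gives a normalized weakly null even tree
$$x_{(n_1,\dots,n_{2l})}=\phi(n_2,n_4,\dots,n_{2l}).$$
Some branch is $C$-dominated by $(v_{n_{2l-1}})$, and hence $CR$-dominated by $(v_{n_{2l}})$. So $\phi$ is not winning. The first player therefore has a winning strategy $k_i=\sigma(y_1,\dots,y_{i-1})$.

**Choice of $(m_n)$.** Suppose $m_0,\dots,m_n$ have been chosen. For $1\le a\le n$, choose a finite set $D_{a,n}$ of unit vectors in $E_{[a,n]}$ such that $2\operatorname{conv}D_{a,n}$ contains the unit ball of $E_{[a,n]}$. Since $S_n$ has finite rank, there is also a finite set $A_n\subset B_X\cap X_0$ such that $S_nA_n$ is a 1-net of $S_nB_X$. Take $m_{n+1}>m_n$ so large that

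* $A_n\subset E_{[0,n+1]}$, and
* $m_{n+1}\ge\sigma(s)$ for each of the finitely many sequences $s$ in the domain of $\sigma$ that have length at most $n$ and terms in $\bigcup_{1\le a\le b\le n}D_{a,b}$.

**Proof of (a).** Put $x^{(0)}=0$. We may assume $\|x\|=1$. Choose $u\in A_n$ with $\|S_n(x-u)\|\le1$, and put $x^{(n+1)}=u+S_n(x-u)$. This vector has norm at most 2, lies in $E_{[0,n+1]}$, and has the same image under $S_n$ as $x$. Hence it lies in $S_{n+1}x+E_{n+1}$.

**Proof of (b).** First consider finitely many intervals $[a_i,b_i]$ with $a_1\ge2$ and $a_{i+1}\ge b_i+2$. Any vectors $y_i\in D_{a_i,b_i}$ are legal successive replies to $\sigma$. Indeed, if $y_1,\dots,y_{i-1}$ are legal, the construction at step $n=a_i-2$ gives
$$k_i=\sigma(y_1,\dots,y_{i-1})\le m_{a_i-1},$$
so $y_i$ is legal too. Thus $(y_i)$ is $CR$-dominated by $(v_{k_i})$, and so $CR^2$-dominated by $(w_{a_i})$.

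For $x_i\in E_{[a_i,b_i]}$, the vector $\sum x_i$ is a convex combination of vectors $2\sum\|x_i\|y_i$ with $y_i\in D_{a_i,b_i}$. Therefore
$$\Big\|\sum x_i\Big\|\le2CR^2\Big\|\sum\|x_i\|\,w_{a_i}\Big\|.$$

In the setting of (b), set aside $x_0$ and $x_1$, and split the indices $i\ge2$ into residue classes modulo 3. Since $r_i\ge2$ and $r_{i+3}\ge r_{i+1}+2$, the last inequality applies to each class. This proves (b) with $K=2+6CR^2$. ∎

Fix this blocking. The choice of $x^{(n)}$ need not be linear in $x$. By (a),

$$x^{(b)}-x^{(a)}\in E_{[a,b]}\quad\text{and}\quad\|x^{(b)}-x^{(a)}\|\le4\|x\|\qquad(0\le a<b). \tag{2.1}$$

## 3. The quotient

**Proposition A.** *$X$ is a quotient of a space $W$ with an FDD having upper $(w_n)$-estimates.*

*Proof.* Let $W$ be the completion of the space of finitely supported sequences $g=(g_n)_{n\ge0}$, with $g_n\in E_{[n,n+1]}$, under the norm
$$\|g\|=\max_{I\text{ an interval}}\Big\|\sum_{n\in I}g_n\Big\|.$$
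The coordinate spaces $G_n$ form a bimonotone FDD of $W$.

Let $g^i\in G_{[r_i,r_{i+1})}$. For any interval $I$, the vector $x_i=\sum_{n\in I}g_n^i$ lies in $E_{[r_i,r_{i+1}]}$ and has norm at most $\|g^i\|$. Applying Lemma 1(b) and maximizing over $I$ gives
$$\Big\|\sum g^i\Big\|\le K\Big\|\sum\|g^i\|\,w_{r_i}\Big\|.$$

The formula $Qg=\sum g_n$ defines a contraction $Q:W\to X$. For $x\in X_0$ we may take $x^{(n)}=x$ for all large $n$. By (2.1), $g_n=x^{(n+1)}-x^{(n)}$ then defines $g\in W$ with $Qg=x$ and $\|g\|\le4\|x\|$. So the closure of $Q(4B_W)$ contains $B_X$, and $Q$ is onto. ∎

## 4. The embedding

Given integers $0=N_0<N_1<\cdots$, let $T$ be the set of integer sequences $t=(t_k)_{k\ge0}$ with $t_0=0$ and $N_{k-1}<t_k\le N_k$ for $k\ge1$. For $t\in T$, let $Y_t$ be the closed span of $\bigcup_kE_{t_k}$, and let $q_t:X\to X/Y_t$ be the quotient map.

**Lemma 2.** *One can choose $(N_k)$ so that $\|x\|\le3\sup_{t\in T}\|q_tx\|$ for all $x\in X$.*

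*Proof.* Given $N=N_{k-1}$, put
$$U_k=\{h\in E_{[0,N]}^\perp:\|h\|<2^{-k-1}\}\subset X^*.$$
For $n>N$, the set $U_k+E_n^\perp$ is $w^*$-open. Indeed, the $w^*$-continuous restriction map $X^*\to E_n^*$ takes $E_{[0,N]}^\perp$ onto $E_n^*$. It therefore takes $U_k$ onto an open set, whose preimage is $U_k+E_n^\perp$.

These sets cover $X^*$. Given $f\in X^*$, choose $g\in\operatorname{span}\{e_j^*\}$ so close to $f$ that $h=(\mathrm{Id}-S_N^*)(f-g)\in U_k$. Then $f-h=g+S_N^*(f-g)$ lies in $\operatorname{span}\{e_j^*\}$, so it vanishes on $E_n$ for large $n$. By $w^*$-compactness we can choose $N_k$ with
$$2B_{X^*}\subset\bigcup_{N_{k-1}<n\le N_k}(U_k+E_n^\perp).$$

Now let $\|x\|=1$, and take $f_0\in B_{X^*}$ with $f_0(x)=1$. Recursively choose $h_k\in U_k$ and $t_k\in(N_{k-1},N_k]$ such that $f_k=f_{k-1}-h_k$ vanishes on $E_{t_k}$. This is possible because the corrections have total norm at most $1/2$, so each $f_k$ stays in $2B_{X^*}$.

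Every $h_j$ with $j>k$ vanishes on $E_{t_k}$. Hence $f=\lim f_k$ vanishes on $Y_t$. Since $\|f-f_0\|\le1/2$, we get $\|q_tx\|\ge|f(x)|/\|f\|\ge1/3$. ∎

**Proposition B.** *$X$ embeds into a space $Z$ with an FDD having upper $(w_{N_k})$-estimates.*

*Proof.* By Lemma 2, the map
$$J:X\to\Lambda=\Big(\bigoplus_{t\in T}X/Y_t\Big)_{\ell_\infty},\qquad Jx=(q_tx)_{t\in T},$$
is an isomorphic embedding.

Since $S_{t_k}Y_t\subset Y_t$, the operator $S_{t_k}$ induces a projection $\pi_k^t$ on $X/Y_t$. Since $E_{t_k}\subset Y_t$, Lemma 1(a) gives
$$\pi_k^tq_tx=q_tS_{t_k}x=q_tx^{(t_k)}\qquad(x\in X), \tag{4.1}$$
and so $\|\pi_k^t\|\le2$. Acting coordinatewise, these maps define projections $\pi_k$ on $\Lambda$ with
$$\|\pi_k\|\le2,\qquad\pi_0=0,\qquad\pi_j\pi_k=\pi_{\min(j,k)}.$$

As $t_k\le N_k$ for all $t$, the operator $\pi_kJ=\pi_kJS_{N_k}$ has finite rank. Thus the spaces
$$H_k=(\pi_{k+1}-\pi_k)JX\qquad(k\ge0)$$
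form an FDD of their closed span $Z$, with partial sum projections $\pi_k|_Z$. As $t_k\ge k$ for all $t$, each $x\in X_0$ satisfies $Jx=\pi_kJx\in Z$ for large $k$. Hence $JX\subset Z$.

To prove the estimate, let $z_i\in H_{[r_i,r_{i+1})}$, so that $z_i=(\pi_{r_{i+1}}-\pi_{r_i})z_i$. Fix $t\in T$ and write $s_i=t_{r_i}$. Choose $y_i\in X$ with $q_ty_i=z_i(t)$ and $\|y_i\|\le2\|z_i\|$, and put $x_i=y_i^{(s_{i+1})}-y_i^{(s_i)}$. By (4.1) and (2.1),
$$q_tx_i=z_i(t),\qquad x_i\in E_{[s_i,s_{i+1}]},\qquad\|x_i\|\le8\|z_i\|. \tag{4.2}$$
Lemma 1(b) and the inequality $s_i\le N_{r_i}$ now give
$$
\Big\|\sum z_i(t)\Big\|\le\Big\|\sum x_i\Big\|
\le8K\Big\|\sum\|z_i\|\,w_{s_i}\Big\|
\le8KR\Big\|\sum\|z_i\|\,w_{N_{r_i}}\Big\|.
$$
Take the supremum over $t$. ∎

## 5. Proof of the Theorem

**(1) ⇒ (3) and (1) ⇒ (5).** If $X$ is finite-dimensional, $c_0$ serves for both. Otherwise let $Y$ be the space given by Proposition A or by Proposition B, respectively. It has an FDD $(G_n)_{n\ge0}$ with upper $(v_{k_n})$-estimates, with some constant $C'$, where $1=k_0<k_1<\cdots$. It remains to fill in the missing indices, much as in [FOSZ].

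Let $(d_j)_{j\ge1}$ be the unit vector basis of $c_0$. Define an FDD of $Y\oplus_\infty c_0$, with nonzero summands, by
$$
F_j=\begin{cases}G_n\oplus\operatorname{span}\{d_j\}&\text{if }j=k_{n+1}\text{ for some }n\ge0,\\ \operatorname{span}\{d_j\}&\text{otherwise.}\end{cases}
$$
Let $p_0<\dots<p_{l+1}$ and $z_i=(y_i,c_i)\in F_{[p_i,p_{i+1})}$. Put $r_i=\min\{n\ge0:k_{n+1}\ge p_i\}$. Then $k_{r_i}\le p_i$ and $y_i\in G_{[r_i,r_{i+1})}$. In particular, $y_i=0$ when $r_i=r_{i+1}$. Applying the estimate in $Y$ to the other indices, and then right dominance, gives
$$\Big\|\sum y_i\Big\|\le C'R\Big\|\sum\|z_i\|\,v_{p_i}\Big\|.$$
Also $\|\sum c_i\|\le\max\|z_i\|$. So $(F_j)$ satisfies (U).

If $V$ is shrinking, it is weakly null. Every normalized block sequence of $(F_j)$ is dominated by a subsequence of $V$ and is therefore weakly null. Hence $(F_j)$ is shrinking. For general $V$, this last point is proved in §6.

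**(3) ⇒ (2).** A space with a shrinking FDD has separable dual. We show that an FDD satisfying (U) gives the tree estimates. Let $P_I$ denote its coordinate projections, and let $(x_\alpha)$ be a normalized weakly null even tree.

Put $n_1=1$. Given $n_1,\dots,n_{2l-1}$, choose $n_{2l}>n_{2l-1}$ so that $x_l=x_{(n_1,\dots,n_{2l})}$ satisfies $\|P_{[1,n_{2l-1})}x_l\|<2^{-l-1}$. Then choose $n_{2l+1}>n_{2l}$ so that $z_l=P_{[n_{2l-1},n_{2l+1})}x_l$ satisfies $\|x_l-z_l\|<2^{-l}$. Since $\|z_l\|\le2$,
$$
\Big\|\sum\lambda_lx_l\Big\|\le\Big\|\sum\lambda_lz_l\Big\|+\max|\lambda_l|
\le(2C+1)\Big\|\sum\lambda_lv_{n_{2l-1}}\Big\|.
$$

**(2) ⇒ (1).** Let $Q:Z\to X$ be onto, where $Z^*$ is separable and $Z$ has the tree estimates with constant $C$. Choose $L$ with $B_X\subset Q(LB_Z)$. We claim that every normalized weakly null sequence $(x_n)$ in $X$ lifts to a weakly null sequence in $2LB_Z$.

Take $y_n\in LB_Z$ with $Qy_n=x_n$. Every $w^*$-cluster point of $(y_n)$ in $Z^{**}$ has norm at most $L$ and lies in $\ker Q^{**}=(\ker Q)^{\perp\perp}$. By Goldstine's theorem, it lies in the $w^*$-closure of $LB_{\ker Q}$.

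Let $(f_j)$ be dense in $B_{Z^*}$. The metric $d(y,z)=\sum_j2^{-j}|(y-z)(f_j)|$ induces the $w^*$-topology on the compact set $LB_{Z^{**}}$. Hence $d(y_n,LB_{\ker Q})\to0$. Choose $u_n\in LB_{\ker Q}$ with $d(y_n,u_n)\to0$. Then $(y_n-u_n)$ is the required lift.

The nodes of an even tree partition its index set. So every normalized weakly null even tree $(x_\alpha)$ in $X$ lifts to a weakly null even tree $(z_\alpha)$ with $\|Q\|^{-1}\le\|z_\alpha\|\le2L$. Apply the tree estimate to $(z_\alpha/\|z_\alpha\|)$. The corresponding branch of $(x_\alpha)$ is $2LC\|Q\|$-dominated by $(v_{n_{2l-1}})$.

**(5) ⇒ (1).** The ambient space has the tree estimates by the proof of (3) ⇒ (2). They pass to subspaces by definition, and then to isomorphic copies by (2) ⇒ (1).

**(3) ⇔ (4).** An FDD $(F_n)$ of $Z$ is shrinking exactly when $(F_n^*)$ is an FDD of $Z^*$, and the latter is then boundedly complete. The $w^*$-$w^*$ continuous isomorphic embeddings $X^*\to Z^*$ are exactly the adjoints of the surjections $Z\to X$. It remains to compare the estimates.

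Fix $r_0<\dots<r_{l+1}$ and put $I_i=[r_i,r_{i+1})$. Give $\bigoplus_iF_{I_i}$ the norm $\|\sum\|z_i\|v_{r_i}\|$. Inequality (U) says that the summation map from this space to $Z$ has norm at most $C$. Taking adjoints and using 1-unconditionality, this is equivalent to
$$\Big\|\sum_i\big\|f|_{F_{I_i}}\big\|\,v_{r_i}^*\Big\|\le C\|f\|\qquad(f\in Z^*). \tag{5.1}$$
Let $M=\sup_I\|P_I\|$, taken over intervals, and put $f_i=P_{I_i}^*f$. Then
$$\big\|f|_{F_{I_i}}\big\|\le\|f_i\|\le M\big\|f|_{F_{I_i}}\big\|,\qquad\Big\|\sum f_i\Big\|\le M\|f\|.$$
Every family $f_i\in F^*_{I_i}$ arises in this way, from $f=\sum f_i$. So, up to a factor $M$ in the constant, (5.1) is equivalent to
$$\Big\|\sum\|f_i\|\,v_{r_i}^*\Big\|\le C\Big\|\sum f_i\Big\|\qquad(f_i\in F^*_{I_i}).$$
This is the subsequential $V^*$ lower block estimate. ∎

This completes the proof of [FOSZ, Theorem 1.1].

## 6. Removing the assumption that $V$ is shrinking

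We show directly that the FDDs of Propositions A and B are always shrinking. The FDD of $Y\oplus_\infty c_0$ in §5 is then shrinking too, which proves the Theorem in full.

For compact Hausdorff $\Omega$, a bounded pointwise null sequence in $C(\Omega)$ is weakly null, by dominated convergence. It therefore suffices to embed each space into some $C(\Omega)$ so that bounded block sequences become pointwise null. Give $B_{X^*}$ the $w^*$-topology.

**The space $W$.** Let $\Omega=\{0,1,\dots,\infty\}\times B_{X^*}$, where the first factor is the one-point compactification. For finitely supported $g$, the function $\hat g(n,f)=f(\sum_{j<n}g_j)$ is continuous, and $\|\hat g\|_\infty\le\|g\|\le2\|\hat g\|_\infty$. So $g\mapsto\hat g$ extends to an embedding of $W$ into $C(\Omega)$.

Let $(g^i)$ be a bounded block sequence and fix $n\le\infty$. The vectors $\sum_{j<n}g_j^i$ are bounded, and each $e_k^*$ eventually vanishes on them. They are therefore weakly null, which is the required pointwise convergence.

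**The space $Z$.** Give $T$ the product topology, and let
$$\Omega=\{(t,f)\in T\times B_{X^*}:f|_{E_{t_k}}=0\text{ for all }k\}.$$
This set is closed, hence compact. Identify $Y_t^\perp$ with $(X/Y_t)^*$ and put $\hat z(t,f)=f(z(t))$, so that $\|\hat z\|_\infty=\|z\|$. For $z=(\pi_{k+1}-\pi_k)Jx$, the function $\hat z(t,f)=f(S_{t_{k+1}}x-S_{t_k}x)$ is continuous. Thus $z\mapsto\hat z$ embeds $Z$ into $C(\Omega)$.

Let $(z_i)$ be a bounded block sequence and fix $(t,f)\in\Omega$. The vectors $x_i$ in (4.2) are bounded, and each $e_j^*$ eventually vanishes on them. Hence $\hat z_i(t,f)=f(x_i)\to0$. ∎

When $V$ is the unit vector basis of $\ell_1$, condition (1) holds automatically. The Theorem then says that every space with separable dual is both a subspace and a quotient of a space with a shrinking FDD. Thus the FDD forms of the theorems of [Z] and [DFJP], from which the original proof starts, are special cases of the present argument.
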